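\documentclass[twoside,tbtags,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,cite}

\newcommand{\p}{\mathbb{P}}
\newcommand{\e}{\mathbb{E}}
\newcommand{\doma}{\mathcal{D}_A}
\newcommand{\domas}{\mathcal{D}_{A^*}}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title[The Strong Stationary Dual of a Diffusion]
{A Short Derivation of the Strong Stationary Dual of a Diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Fill and Lyzinski that determines the generator and boundary behavior of the strong stationary dual of a diffusion on a compact interval. Reflecting and entrance boundaries are treated together, under the original hypotheses. The proof uses only calculus and Dynkin's formula. In particular, absorption of the dual follows from a single submartingale started at its maximum, with no need for transition densities, Siegmund duality, or an intertwining of semigroups. As a supplement, we show in a few more lines that the dual generator exists and is unique among all Feller generators.
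\end{abstract}
\maketitle

\section{Introduction}

Strong stationary duality, introduced by Diaconis and Fill~\cite{DF} and carried over to continuous-time chains by Fill~\cite{Fill}, turns questions about the convergence of a Markov chain to equilibrium into questions about the absorption time of a second chain. Fill and Lyzinski~\cite{FL} extended the notion to diffusions on $[0,1]$. Their main theorem \cite[Theorems 3.4 and 3.8]{FL}, restated here as Theorem~\ref{T:main}, computes the coefficients of the dual diffusion and shows that the dual enters at~$0$ and is absorbed at~$1$. Their results on Markov chain approximation and on separation cut-off build on it.

The proof in~\cite{FL} solves for the dual coefficients, integrates them to find the dual scale and speed, and estimates Feller's boundary integrals case by case. For absorption, it passes from an intertwining of generators to one of resolvents, then to one of semigroups by uniqueness of Laplace transforms, and finally analyzes the resulting identity between transition kernels.

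The other known route to the dual is to construct it as a Doob transform of the Siegmund dual \cite{Sieg,CR}, a description noted in \cite[Remark 5.4]{FL}. Assiotis, O'Connell, and Warren~\cite{AOW} develop such transforms in much greater generality and connect them with strong stationary duals. This route rests on the Siegmund relation between two transition functions, which is itself a theorem. It is proved by birth-and-death approximation in~\cite{CR}, and a version of it is proved by means of Green functions in \cite[Theorem 3.1]{KY}; see also \cite[Lemma 2.2]{AOW} and \cite[Theorem 6.1]{Fou}. For smooth diffusions on the line, Miclo~\cite{Miclo} obtains the same differential operator as the half-line case of an interval-valued dual, with absorption imposed as part of the construction. Intertwinings of diffusions in any dimension are studied in~\cite{BPS}.

Our proof never compares the transition functions of the two processes. The link between them replaces a function~$f$ by its running average~$g$. If $f$ is nondecreasing and nonconstant, then $g$ is largest only at~$1$, while the duality relation makes $g$ subharmonic for the dual. A submartingale that starts at its largest possible value stays there, and this proves absorption. The rest is shortened by calculating in scale-and-speed form from the outset. The quotient rule then produces the dual operator in two lines, and one comparison classifies the boundary point~$1$ in all cases.

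Some ingredients are borrowed, although we prove all of them. The second equality in~\eqref{eq:key}, the expressions for the dual scale and speed, and the estimate at~$0$ are in~\cite{FL}. The strict maximum of a running average is used in \cite[Remark 3.3]{FL} to identify an initial distribution. The exchange of scale and speed behind our comparison at~$1$ is familiar from Siegmund duality \cite{CR,AOW,KY}.

Section~\ref{S:back} fixes notation. In Section~\ref{S:def} we recall the definition of the dual, and in Section~\ref{S:gen} we prove the theorem. Section~\ref{S:exist}, on existence and uniqueness, is a supplement that the proof does not use.

\section{Background}
\label{S:back}

Write $I=[0,1]$ and $I^\circ=(0,1)$. Values at $0$ and~$1$ of functions defined on $I^\circ$ are understood as limits. As in~\cite{FL}, a \emph{diffusion} on~$I$ is a Feller process~$X$ whose generator has domain $\doma\subset C(I)\cap C^2(I^\circ)$ and is given on $I^\circ$ by
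\begin{equation}
\label{eq:A}
Af=\tfrac12 bf''+af'=\frac{1}{2m}\Big(\frac{f'}{s}\Big)'.
\end{equation}
Here $a,b\in C(I^\circ)$ with $b>0$, and the \emph{scale density} and \emph{speed density} are
\[
s(x)=\exp\Big\{-\int^x\frac{2a(y)}{b(y)}\,dy\Big\},\qquad m=\frac1{bs}.
\]

Fix $c\in I^\circ$, and consider the triangles $R_0=\{(y,z):0<y<z<c\}$ and $R_1=\{(y,z):c<z<y<1\}$. Feller's integrals at an endpoint $e\in\{0,1\}$ are
\begin{equation}
\label{eq:feller}
N(e)=\iint_{R_e}m(y)s(z)\,dy\,dz,\qquad
\Sigma(e)=\iint_{R_e}s(y)m(z)\,dy\,dz.
\end{equation}
The endpoint is \emph{regular} if both are finite, \emph{entrance} if only $N(e)$ is finite, and \emph{exit} if only $\Sigma(e)$ is finite. A regular endpoint is (instantaneously) \emph{reflecting} if $(f'/s)(e)=0$ for all $f\in\doma$, and \emph{absorbing} if $(Af)(e)=0$ for all $f\in\doma$.

From now on, each endpoint is reflecting or entrance for the primal diffusion~$X$. Its domain $\doma$ then consists of all $f\in C(I)\cap C^2(I^\circ)$ such that $Af\in C(I)$ and $f'/s$ vanishes at each reflecting endpoint \cite[Section 8.1]{EK}. In particular, $\doma$ contains every $C^2$ function that is constant near~$0$ and constant near~$1$.

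Since $N(0)$ and $N(1)$ are finite, $m$ is integrable. We choose the free multiplicative constant in~$s$ so that $m$ has integral~$1$, and we put
\[
\pi:=m,\qquad \Pi(x):=\int_0^x\pi(y)\,dy.
\]
These are the stationary density and distribution function of~$X$.

The two kinds of endpoint can be handled together because of the standard fact that, in either case,
\begin{equation}
\label{eq:flux}
(f'/s)(0)=(f'/s)(1)=0\qquad\text{for all }f\in\doma.
\end{equation}
Only an entrance endpoint~$e$ needs an argument. As $(f'/s)'=2\pi Af$ is integrable, $f'/s$ has a finite limit at~$e$. As $\Sigma(e)=\infty$ and $m$ is integrable, $s$ is not integrable near~$e$. A nonzero limit would therefore make $f$ unbounded.

\section{The strong stationary dual}

\subsection{Definition of the dual}
\label{S:def}

For bounded measurable~$f$ on~$I$, define the running average
\[
(\Lambda f)(x):=\frac1{\Pi(x)}\int_0^x f(y)\pi(y)\,dy\quad(0<x\le1),\qquad
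(\Lambda f)(0):=f(0).
\]
The \emph{link} $\Lambda$ maps $C(I)$ into itself; continuity at~$0$ holds because $(\Lambda f)(x)$ is an average of values of~$f$ on $[0,x]$.

\begin{definition}[{\cite[Definition 3.1]{FL}}]
A diffusion $X^*$ on~$I$ with generator $A^*$ is a \emph{strong stationary dual} of~$X$ if
\begin{equation}
\label{eq:link}
\Lambda f\in\domas\quad\text{and}\quad A^*\Lambda f=\Lambda Af\qquad\text{for all }f\in\doma,
\end{equation}
and if the initial distributions satisfy $\e f(X_0)=\e(\Lambda f)(X_0^*)$ for all bounded measurable~$f$.
\end{definition}

The condition on initial distributions will play no part below.

\subsection{The dual generator and its boundary behavior}
\label{S:gen}

\begin{theorem}[Fill and Lyzinski]
\label{T:main}
Let $X$ be a diffusion on~$I$ with $b\in C^1(I^\circ)$, each endpoint being reflecting or entrance, and let $X^*$ be a strong stationary dual of~$X$. Then for every $g\in\domas$ we have
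\begin{equation}
\label{eq:dual}
A^*g=\frac12 b\,g''+\Big(\frac12 b'-a+b\,\frac{\pi}{\Pi}\Big)g'\qquad\text{on }I^\circ.
\end{equation}
The endpoint~$0$ is entrance for~$X^*$. The endpoint~$1$ is regular absorbing for~$X^*$ if it is reflecting for~$X$, and is exit for~$X^*$ if it is entrance for~$X$.
\end{theorem}

The proof needs one preliminary calculation. On $I^\circ$, define
\[
s^*:=\frac{\pi}{\Pi^2},\qquad m^*:=s\,\Pi^2,\qquad
Lg:=\frac1{2m^*}\Big(\frac{g'}{s^*}\Big)'.
\]
The hypothesis on~$b$ gives $\pi\in C^1(I^\circ)$. Since $m^*s^*=1/b$ and $1/s^*=bs\Pi^2$, we have
\[
Lg=\tfrac12 b\,\big[g''+(\log(bs\Pi^2))'\,g'\big].
\]
As $(\log s)'=-2a/b$, this is the right side of~\eqref{eq:dual}. Thus $L$ is the operator named in the theorem, and $s^*$ and $m^*$ are its scale and speed densities.

\begin{lemma}
\label{L:key}
If $f\in\doma$, then $\Lambda f\in C^2(I^\circ)$ and
\begin{equation}
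\label{eq:key}
L\Lambda f=\frac{f'}{2s\Pi}=\Lambda Af\qquad\text{on }I^\circ.
\end{equation}
\end{lemma}

\begin{proof}
Put $g=\Lambda f$. The quotient rule gives
\begin{equation}
\label{eq:quot}
g'/s^*=\Pi f-\Pi g.
\end{equation}
Hence $g\in C^2(I^\circ)$, and since $(\Pi g)'=\pi f$ we get $(g'/s^*)'=\Pi f'$. Division by $2m^*$ yields the first equality. For the second, integrate $2\pi Af=(f'/s)'$ over $(0,x)$ and use~\eqref{eq:flux}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
\emph{The coefficients.} By \eqref{eq:link} and~\eqref{eq:key}, the differential operators $A^*$ and~$L$ agree on $\Lambda\doma$. This space contains $\varphi(\Pi)$ for every $\varphi\in C_c^\infty(0,1)$, because
\[
\varphi(\Pi)=\Lambda\big[\varphi(\Pi)+\Pi\,\varphi'(\Pi)\big]
\]
and the function in brackets is $C^2$ with compact support in~$I^\circ$. Since $\Pi'>0$, the first two derivatives of $\varphi(\Pi)$ at any given point of $I^\circ$ can be prescribed freely. So $A^*$ and~$L$ have the same coefficients, which is~\eqref{eq:dual}.

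\smallskip
\emph{The boundary types.} Let $N^*$ and $\Sigma^*$ be the integrals~\eqref{eq:feller} formed from $s^*$ and~$m^*$. On $[c,1)$ we have $\Pi(c)\le\Pi\le1$, so $s^*/m$ and $m^*/s$ lie between two positive constants there. Hence
\[
N^*(1)<\infty\iff\Sigma(1)<\infty,\qquad
\Sigma^*(1)<\infty\iff N(1)<\infty.
\]
Thus $1$ is regular for~$L$ if it is regular for~$X$, and exit for~$L$ if it is entrance for~$X$. At the other endpoint, $s^*=(-1/\Pi)'$ is not integrable, so $\Sigma^*(0)=\infty$, whereas
\[
N^*(0)=\int_0^c m^*(y)\Big[\frac1{\Pi(y)}-\frac1{\Pi(c)}\Big]dy
\le\int_0^c s(y)\Pi(y)\,dy=N(0)<\infty.
\]
Thus $0$ is entrance for~$L$.

\smallskip
\emph{Absorption.} Choose a smooth, nondecreasing, nonconstant~$f$ that is constant near each endpoint. Then $f\in\doma$, and so $g:=\Lambda f\in\domas$. Being a running average of~$f$, the function $g$ satisfies $g\le f$, with strict inequality near~$1$. By~\eqref{eq:quot} it follows that
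\begin{equation}
\label{eq:max}
g(x)<g(1)\qquad\text{for all }x\in[0,1).
\end{equation}
On the other hand, \eqref{eq:link} and~\eqref{eq:key} give $A^*g=f'/(2s\Pi)\ge0$ on $I^\circ$, and so $A^*g\ge0$ on~$I$ by continuity. Dynkin's formula \cite[Proposition 1.1.5]{EK} now yields
\[
\e_1\,g(X_t^*)=g(1)+\int_0^t\e_1(A^*g)(X_r^*)\,dr\ge g(1).
\]
Together with~\eqref{eq:max}, this forces $\p_1(X_t^*=1)=1$ for every $t\ge0$. By the definition of the generator, $(A^*h)(1)=0$ for every $h\in\domas$. In particular, $1$ is absorbing when it is regular.
\end{proof}

\begin{example}
For the Bessel process of dimension $\alpha>0$ reflected at~$1$ (and also at~$0$ if $\alpha<2$), we have $b=1$ and $s(x)=x^{1-\alpha}/\alpha$, so $\Pi(x)=x^\alpha$. Hence $s^*(x)=\alpha x^{1-(\alpha+2)}$, and the dual is the Bessel process of dimension $\alpha+2$ absorbed at~$1$, in agreement with \cite[Example 3.10]{FL}.
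\end{example}

\subsection{Existence and uniqueness of the dual generator}
\label{S:exist}

Theorem~\ref{T:main} describes a dual that is assumed to be given. The same calculations show that \eqref{eq:link} always has a solution, and they confirm the domain stated in \cite[Remarks 3.5 and 3.9]{FL}. For this we use the following case of Feller's generation theorem \cite[Theorem 8.1.1]{EK}: if $L$ is a differential operator of the form~\eqref{eq:A} for which $0$ is entrance and $1$ is regular or exit, then its restriction to
\[
\mathcal{D}_L:=\{g\in C(I)\cap C^2(I^\circ):Lg\in C(I),\ (Lg)(1)=0\}
\]
generates a Feller semigroup on $C(I)$.

\begin{proposition}
\label{P:exist}
Let $X$ be as in Theorem~\ref{T:main}. Exactly one generator $A^*$ of a Feller semigroup on $C(I)$ satisfies~\eqref{eq:link}, namely the operator~$L$ of Section~\ref{S:gen} with domain~$\mathcal{D}_L$.
\end{proposition}

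\begin{proof}
The boundary types of~$L$ were found above without reference to~$X^*$, so $(L,\mathcal{D}_L)$ is a Feller generator. If $f\in\doma$, then $L\Lambda f=\Lambda Af\in C(I)$ by Lemma~\ref{L:key}, and this function vanishes at~$1$ by \eqref{eq:key} and~\eqref{eq:flux}. Thus $\Lambda f\in\mathcal{D}_L$, and $L$ satisfies~\eqref{eq:link}.

Now let $A^*$ be any Feller generator satisfying~\eqref{eq:link}. Taking $f=(1-A)^{-1}h$ there, we find
\[
(1-A^*)^{-1}\Lambda h=\Lambda(1-A)^{-1}h\qquad\text{for all }h\in C(I).
\]
Since $\Lambda(\Pi^n)=\Pi^n/(n+1)$ for $n\ge0$, the space $\Lambda C(I)$ contains all polynomials in~$\Pi$, and so it is dense in $C(I)$ by the Weierstrass theorem. The display therefore determines the bounded operator $(1-A^*)^{-1}$, and with it~$A^*$.
\end{proof}

\begin{remark}
Proposition~\ref{P:exist} shows that in Theorem~\ref{T:main} it is enough to assume that $X^*$ is a Feller process. The resolvent identity is the opening step of \cite[Proposition 3.6]{FL}, and the use of links with dense range to determine a semigroup is familiar from the method of intertwiners; see \cite[Section 5]{BO}.
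\end{remark}

\end{document}
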